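\documentclass{amsart}
\usepackage{amssymb,amsmath,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\var}{\text{-var}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}
\title{Exact convergence rates for Gaussian rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Gaussian processes whose covariance has finite $\rho$-variation, $\rho\in[1,2)$, we prove the endpoint cases of the convergence rates of Friz and Riedel, on all levels and in all $q$-variation metrics, $q>2\rho$. For $\rho\in(1,2)$, Wong--Zakai and simplified step-$3$ Euler approximations with mesh $1/k$ converge in every $L^r$ at the exact rate $k^{-(1/\rho-1/2)}$. The vector fields need only be $\Lip^\theta$ for some $\theta>2\rho$, the usual condition for uniqueness. This covers fractional Brownian motion with any $H\in(1/4,1/2)$, for which we give matching lower bounds. Complementary Young regularity is not assumed: we prove a Cass--Litterer--Lyons tail estimate without it.
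\end{abstract}

\maketitle

\section{Introduction}

In Lyons' theory of \emph{rough paths} \cite{L98,FV10}, the equation
\begin{equation}\label{rde}
dy_t=\sum_{i=1}^dV_i(y_t)\,dx^i_t,\qquad y_0\in\R^e,\quad t\in[0,1],
\end{equation}
can be solved for a signal $x$ of finite $p$-variation once its iterated integrals up to order $[p]$ are prescribed. If $V\in\Lip^\theta$ with $\theta>p$, the solution is unique and depends continuously on these data. In a computation one usually knows only the increments of $x$ along a partition $D=(t_j)$. One may then solve \eqref{rde} along the piecewise linear interpolation $x^D$, which gives the \emph{Wong--Zakai approximation} $y^D$. A Taylor expansion of $y^D$ gives the \emph{simplified step-$3$ Euler scheme}
\begin{equation}\label{euler}
\bar y^D_0=y_0,\qquad \bar y^D_{t_{j+1}}=\bar y^D_{t_j}+\sum_{n=1}^3\frac1{n!}\,(V_{i_1}\cdots V_{i_n}\mathrm{Id})(\bar y^D_{t_j})\,x^{i_1}_{t_j,t_{j+1}}\cdots x^{i_n}_{t_j,t_{j+1}}.
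\end{equation}
Here $x_{s,t}=x_t-x_s$, vector fields act as differential operators, and repeated indices are summed. The superscript $(k)$ will stand for the uniform partition of mesh $1/k$.

We study these approximations for Gaussian signals, under the covariance condition of Friz and Victoir \cite{FV10a}.

\begin{definition}
For a centred process $X$ with covariance $R_X$ and $\rho\ge1$, let
\[
V_\rho(R_X,[s,t]^2)^\rho=\sup\sum_{i,j}\big|E[X_{t_i,t_{i+1}}\otimes X_{t'_j,t'_{j+1}}]\big|^\rho,
\]
where $(t_i)$ and $(t'_j)$ run over the partitions of $[s,t]$ and $|\cdot|$ is the trace norm.
\end{definition}

A continuous centred Gaussian process $X$ with independent components and $V_\rho(R_X,[0,1]^2)<\infty$, $\rho<2$, has a natural lift to a $p$-rough path $\X$, $p\in(2\rho,4)$. Fractional Brownian motion (fBM) with $H\in(1/4,1/2]$ is the case $\rho=1/(2H)$. Write $S_N$ for the lift to level $N$ and $\rho_{q\var}$ for the inhomogeneous $q$-variation distance. The main theorem of Friz and Riedel \cite{FR14} gives
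\begin{equation}\label{FR}
\big|\rho_{q\var}(S_N(X^{(k)}),S_N(\X))\big|_{L^r}\le Cr^{N/2}\sup_t|X^{(k)}_t-X_t|_{L^2}^{1-\rho/\gamma}
\end{equation}
for $\gamma>\rho$, $1/\gamma+1/\rho>1$ and $q>2\gamma$, and the same for other approximations of $X$. For a H\"older parametrization and $V\in\Lip^\theta$ they deduce the almost sure Wong--Zakai rate $k^{-\eta}$ for
\begin{equation}\label{FRrate}
\eta<\min\Big\{\frac1\rho-\frac12,\ \frac1{2\rho}-\frac1\theta\Big\}.
\end{equation}
We reach the endpoint of the first restriction in \eqref{FRrate} and remove the second. For uniform partitions our main result (Theorem \ref{main}) takes the following form.

\begin{theorem}\label{intro}
Let $X\colon[0,1]\to\R^d$ be a continuous centred Gaussian process with independent components. Assume that for some $\rho\in[1,2)$
\begin{equation}\label{hyp}
V_\rho(R_X,[0,1]^2)\le K\quad\text{and}\quad|X_{s,t}|_{L^2}\le K|t-s|^{1/(2\rho)}\ \text{ for all }s<t.
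\end{equation}
\begin{enumerate}
\item For $q>2\rho$ and $N\in\mathbb N$ there is a constant $C$ such that for all $k,r\ge1$
\[
\big|\rho_{q\var}(S_N(X^{(k)}),S_N(\X))\big|_{L^r}\le Cr^{N/2}\,k^{-\min\{\frac1\rho-\frac12,\ \frac1{2\rho}-\frac1q\}}.
\]
\item Let $Y$ solve \eqref{rde} driven by $\X$. For $\theta>2\rho$, $\nu>0$ and $r\ge1$ there is a constant $C$ such that for all $k\ge2$
\[
\Big|\sup_{|V|_{\Lip^\theta}\le\nu}\ \sup_{y_0\in\R^e}\ \sup_{t\in[0,1]}|Y^{(k)}_t-Y_t|\Big|_{L^r}\le
\begin{cases}Ck^{-(1/\rho-1/2)}&\text{if }\rho>1,\\ Ck^{-1/2}\sqrt{\log k}&\text{if }\rho=1.\end{cases}
\]
\end{enumerate}
The constants depend on $X$ only through $d$, $\rho$ and $K$.
\end{theorem}

\begin{corollary}
The bound in (2) also holds for the simplified step-$3$ Euler scheme at the grid points. For $\rho>1$, the errors of both approximations are almost surely $O(k^{-(1/\rho-1/2)}(\log k)^{3/2})$, uniformly in $y_0$ and in $|V|_{\Lip^\theta}\le\nu$.
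\end{corollary}

\begin{proof}
This and Theorem \ref{intro} are contained in Corollaries \ref{pl} and \ref{eul}.
\end{proof}

We comment on the statement and on earlier work.

\begin{itemize}
\item The rates in Theorem \ref{intro} are attained by fBM for every $\rho\in[1,2)$; see Subsection \ref{opt}. The second condition in \eqref{hyp} can be arranged by a deterministic time change, and Corollary \ref{pl} does without it. Mollifier approximations have the same rates. We do not claim that the logarithmic factor in the almost sure rate is optimal.

\item Bayer, Friz, Riedel and Schoenmakers \cite{BFRS} obtained $L^r$ rates arbitrarily close to $1/\rho-1/2$ under a stronger, mixed variation condition. Other proofs of distance bounds like \eqref{FR} are due to Riedel and Xu \cite{RX} and to Gassiat and Klose \cite{GK}. For fBM, the simplified step-$2$ scheme is studied in \cite{DNT} and, for all $H>1/4$ with rate arbitrarily close to $2H-1/2$, in \cite{Hu}.

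\item The exact rates for nonlinear multidimensional equations that we know of concern $\rho<3/2$. Naganuma \cite{Na} treats dyadic Wong--Zakai approximations under the Coutin--Qian condition with exponent in $(1/3,1/2)$. Liu and Tindel \cite{LT} and Aida and Naganuma \cite{AN} treat several schemes for fBM with $H>1/3$, the latter for $C^4_b$ vector fields. These two papers also identify the limit law of the error, which we do not. For the fractional L\'evy area see \cite{NTU}. Discretization errors of Gaussian signatures are also the subject of the recent preprint \cite{Hub}, and we claim no priority for special cases that concern the signature over a fixed interval.

\item To approach the rate $1/\rho-1/2$ through \eqref{FRrate} one needs $\theta\ge2\rho/(\rho-1)$. For fBM with $H=0.45$ this means twenty derivatives. With three derivatives, \eqref{FRrate} gives a rate below $0.117$, whereas Theorem \ref{intro} gives $0.4$.

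\item Corollary \ref{general} deals with the two endpoints of \eqref{FR} itself, for arbitrary Gaussian pairs. The inequality remains true at $q=2\gamma$. At $1/\gamma+1/\rho=1$ it holds up to a squared logarithm, and Proposition \ref{logs} shows that a logarithm to the power $(\rho-1)/2$ is unavoidable. We leave the optimal power open. No logarithm occurs in Theorem \ref{intro}(1) because $X^{(k)}-X$ vanishes on a grid of the right size.

\item Moment bounds for rough differential equations rest on the tail estimate of Cass, Litterer and Lyons \cite{CLL}, see also \cite{FR13}. It requires complementary Young regularity of the Cameron--Martin space. This follows from finite $\rho$-variation when $\rho<3/2$, and is otherwise an extra hypothesis, cf.\ \cite{FGGR}. Theorem \ref{tail} gives a tail estimate for all $\rho<2$ without it.

\item We differentiate the solution along the segment from $X$ to its approximation. A different interpolation, of discrete equations, is used in \cite{AN}, and the error is treated by sewing in \cite{LT}. As in H\"ormander theory \cite{CF}, the derivative expands in Lie brackets. Consequently a component of the error is never integrated directly against the same component of $X$, and three levels suffice where \cite{FR14} needs four. We estimate these levels by successive refinement, in the spirit of \cite{CQ}. Exponents of the form $\beta+(n-1)\alpha$ on level $n$ already appear in \cite{FR14,RX,GK}.
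\end{itemize}

Section \ref{notation} fixes notation and lists the results we quote. Section \ref{brackets} contains the deterministic estimates and Section \ref{greedy} the tail estimate. The Gaussian estimates are proved in Section \ref{estimates}, first for levels $n\le3$ and then for all levels. In Section \ref{result} we prove the main theorem, apply it to the various approximations and discuss optimality.

\section{Notations and basic definitions}\label{notation}

Throughout, $\rho\in[1,2)$ and
\[
H=\frac1{2\rho},\qquad\kappa=\frac1\rho-\frac12=2H-\frac12=(2-\rho)H .
\]
Constants $C$ may depend on the dimensions, the exponents, the level, $K$ and $\nu$. They do not depend on $r$ when a power of $r$ is displayed.

For a function $F_{s,t}$ of $0\le s\le t\le1$ and $I=[s,t]$ we write $F_I=F_{s,t}$ and
\[
\|F\|_\mu=\sup_{s<t}\frac{|F_{s,t}|}{|t-s|^\mu},\qquad\Delta F_{s,u,t}=F_{s,t}-F_{s,u}-F_{u,t}.
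\]
The iterated integral of $x$ along a word $w$ in the letters $1,\dots,d$ is $\x^w$. The tensor of all those of length $n$ is $\x^n$, and $S_N(\x)=(1,\x^1,\dots,\x^N)$. We set
\[
\rho_{q\var}(S_N(\x),S_N(\tilde\x))=\max_{1\le n\le N}\sup_D\Big(\sum_{I\in D}|\x^n_I-\tilde\x^n_I|^{q/n}\Big)^{n/q},
\]
where $I\in D$ runs over the cells of a partition of $[0,1]$. A \emph{control} is a continuous superadditive function $\omega(s,t)\ge0$ that vanishes on the diagonal. Any interval $I$ can be cut into at most $1+\omega(I)/c$ intervals on which $\omega\le c$. The homogeneous $p$-variation norm $\|\x\|_{p\var;I}$ is built from a norm equivalent to $\max_{n\le[p]}|\x^n|^{1/n}$, and its $p$-th power is a control. Let
\[
\cN_p(\x)=\text{the least number of cells of a partition of $[0,1]$ with $\|\x\|_{p\var;I}\le1$ on each cell}.
\]
Up to an additive constant, this is the greedy count of \cite{CLL}.

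We quote two deterministic results. The first is the \emph{sewing bound} of Young and Lyons \cite{L98}. If $|\Delta F_{s,u,t}|\le M\omega(s,t)^\mu$ for a control $\omega$ and some $\mu>1$, and the Riemann sums $\sum_IF_I$ tend to zero with the mesh, then $|F_{s,t}|\le C(\mu)M\omega(s,t)^\mu$. In our applications the condition on Riemann sums holds because the paths are continuous and of finite variation.

The second is Davie's estimate \cite[Corollary 10.15]{FV10}. Let $2<p<\theta<4$, $\theta\ne3$, and $V\in\Lip^{\theta-1}$. If $\omega(s,t)=\|\x\|^p_{p\var;[s,t]}\le1$, then $y_{s,t}$ differs from its step-$[\theta]$ Euler approximation by at most $C\omega(s,t)^{\theta/p}$. In particular,
\begin{equation}\label{davie}
\big|y_{s,t}-V_i(y_s)x^i_{s,t}-(DV_j\,V_i)(y_s)\x^{ij}_{s,t}\big|\le C\omega(s,t)^{\bar\theta/p},\qquad\bar\theta:=\min\{\theta,3\}.
\end{equation}

\begin{definition}
A continuous centred Gaussian process $W=(W^1,\dots,W^d)$ is \emph{$K$-admissible} if the (possibly vector valued) blocks $W^i$ are independent and $V_\rho(R_W,[0,1]^2)\le K$. A tuple such as $(X,Z)$ is given the blocks $(X^i,Z^i)$. We call $W$ \emph{elementary} if $W=\sum_{a=1}^mg_af_a$ with a standard Gaussian vector $g\in\R^m$ and deterministic continuous paths $f_a$ of finite variation.
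\end{definition}

For admissible $W$ put
\[
\varpi_W(s,t)=V_\rho(R_W,[s,t]^2)^\rho,\qquad\sigma_W(s,t)=\sup_{D\subset[s,t]}\sum_{I\in D}|W_I|_{L^2}^{2\rho}\le\varpi_W(s,t).
\]
The function $\varpi_W$ is superadditive, since grids on $[s,u]^2$ and $[u,t]^2$ extend to a grid on $[s,t]^2$. The function $\sigma_W$ is a control, since $W$ is a continuous path of finite $2\rho$-variation in $L^2$ \cite[Proposition 5.8]{FV10}.

The following facts are taken from \cite[Chapter 15]{FV10}, in particular Proposition 15.7 and Theorem 15.33, combined with \cite[Theorem 1]{FV11}. Let $X$ be $K$-admissible with values in $\R^d$. Its Cameron--Martin paths satisfy $|f|_{\rho\var}\le C|f|_{\mathcal H}$. For $p\in(2\rho,4)$, the lifts $S_{[p]}(X^D)$ converge to $\X$ in probability in $p$-variation as $|D|\to0$. If $\varpi_X(s,t)\le K|t-s|$, then
\begin{equation}\label{FV}
\big|\,\|\X^n\|_{n\alpha}\big|_{L^r}\le Cr^{n/2}\qquad(0<\alpha<H,\ n\ge1,\ r\ge1).
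\end{equation}
We also use that a Hilbert space valued polynomial $F$ of degree at most $n$ in a standard Gaussian vector satisfies, with constants independent of all dimensions,
\begin{equation}\label{hyper}
|F|_{L^r}\le C(n)r^{n/2}|F|_{L^2},\qquad E|\nabla F|^2\le nE|F|^2 .
\end{equation}
The first bound is hypercontractivity \cite[Chapter 5]{J}. The second is read off from the Hermite expansion.

Let $\mathcal D_l$ be the set of dyadic intervals of length $2^{-l}$ in $[0,1]$. We need Kolmogorov's criterion in the following standard form.

\begin{lemma}\label{kolm}
Let $0<\mu<\mu'$ and $r\ge\max\{1,2/(\mu'-\mu)\}$. Let $F$ be a continuous random function with values in a normed space such that $|F_{s,t}|_{L^r}\le A|t-s|^{\mu'}$ and $|\Delta F_{s,u,t}|\le M|t-s|^\mu$, where $M$ is random. Then $|\,\|F\|_\mu|_{L^r}\le C(\mu,\mu')(A+|M|_{L^r})$.
\end{lemma}

\begin{proof}
Put $F_l=\max_{I\in\mathcal D_l}|F_I|$, so that $|F_l|_{L^r}\le A2^{l/r-l\mu'}$. Let $2^{-m}\le t-s<2^{1-m}$. For $l\ge m$ let $s_l$ and $t_l$ be the first and last points of $2^{-l}\mathbb Z$ in $[s,t]$. Then $|F_{s_m,t_m}|\le F_m$ and $|F_{s,s_l}-F_{s,s_{l+1}}|\le F_{l+1}+M2^{-l\mu}$, and similarly at $t$. Summing gives $\|F\|_\mu\le CM+C\sum_l2^{l\mu}F_l$.
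\end{proof}

The next two lemmas reduce our statements to elementary processes with $\varpi_W(s,t)\le C|t-s|$.

\begin{lemma}\label{ops}
Let $L_1,\dots,L_m$ be maps of the form $(Lx)_t=\int x_u\,\mu_t(du)$, with finite signed measures $\mu_t$. Assume that they preserve continuity and that $|Lx|_{\rho\var}\le c|x|_{\rho\var}$ for paths in any finite dimensional normed space. If $W$ is $K$-admissible, then $(L_1W,\dots,L_mW)$ is $C(c,m)K$-admissible.

Piecewise linear interpolation is such a map, with $c=1$. Moreover $\sigma_{W^D}(s,t)\le\sigma_W(s,t)$ whenever $s,t$ are points of $D$.
\end{lemma}

\begin{proof}
Fix a partition in the second variable of $R_W$ and regard the increments along it as an $\ell^\rho$-valued path in the first variable. This shows that applying $L_a$ in the first variable multiplies $V_\rho$ by at most $c$. The same holds for $L_b$ in the second variable, which proves the first claim.

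For $q\ge1$ and $x$ in any normed space, $\sum_i|x^D_{u_i,u_{i+1}}|^q$ is a convex function of the ordered points $u_i$ as long as each stays in a given cell of $D$. It is therefore maximal when all $u_i$ are points of $D$. This proves the remaining claims.
\end{proof}

\begin{lemma}\label{time}
If $W$ is $K$-admissible, there is a continuous nondecreasing surjection $\varphi\colon[0,1]\to[0,1]$ with $\varpi_{W\circ\varphi}(u,v)\le(1+K^\rho)|v-u|$.
\end{lemma}

\begin{proof}
The function $\tau(t)=(t+\varpi_W(0,t))/(1+\varpi_W(0,1))$ is strictly increasing, so $\varphi(u)=\inf\{t:\tau(t)\ge u\}$ is continuous and onto. If $\varphi(u)<s<t<\varphi(v)$, then $u\le\tau(s)<\tau(t)\le v$, and superadditivity gives $\varpi_W(s,t)\le(1+K^\rho)(v-u)$. Now let $s\downarrow\varphi(u)$ and $t\uparrow\varphi(v)$, using the continuity of $R_W$.
\end{proof}

\section{Iterated integrals and Lie brackets}\label{brackets}

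In this section $x,z\colon[0,1]\to\R^d$ are continuous paths of finite variation. For a possibly empty word $w$ and a letter $k$ define
\[
\z^{wk}_{s,t}=\int_s^t\x^w_{s,u}\,dz^k_u .
\]
These integrals are linear in $z$. Chen's identity gives
\begin{equation}\label{chen}
\Delta\z^{i_1\dots i_n}_{s,u,t}=\sum_{m=1}^{n-1}\x^{i_1\dots i_m}_{s,u}\,\z^{i_{m+1}\dots i_n}_{u,t}.
\end{equation}

\begin{definition}
A word is \emph{reduced} if it has length one or its last two letters differ. Given $\alpha>0$ and $\beta\ge0$, we set $A_0=1$ and
\[
A_n=\|\x^n\|_{n\alpha},\qquad M_n=M_n(x,z)=\max\big\{\|\z^w\|_{\beta+(n-1)\alpha}:w\text{ reduced of length }n\big\}.
\]
\end{definition}

A nonempty suffix of a reduced word is reduced, so for a reduced word \eqref{chen} involves only reduced $\z$-integrals. The next two propositions show that no others are needed.

\begin{proposition}\label{sig}
Let $\dot\x^n$ be the derivative at $\lambda=0$ of the $n$-th iterated integral of $x+\lambda z$. Then
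\[
\|\dot\x^n\|_{\beta+(n-1)\alpha}\le C\sum_{m=1}^nM_mA_{n-m}.
\]
\end{proposition}

\begin{proof}
Write $\x=S_n(x)$. In the truncated tensor algebra,
\[
\dot\x_{s,t}=\int_s^t\x_{s,u}\otimes dz_u\otimes\x_{u,t}=\Big(\int_s^t\x_{s,u}\otimes dz_u\otimes\x_{s,u}^{-1}\Big)\otimes\x_{s,t}.
\]
For any tensor $a$ we have $d_u(\x_{s,u}\otimes a\otimes\x_{s,u}^{-1})=\x_{s,u}\otimes[e_j,a]\otimes\x_{s,u}^{-1}\,dx^j_u$. By iteration, level $m$ of the integral in parentheses equals
\[
\z^{i_1\dots i_m}_{s,t}\,[e_{i_1},[\dots,[e_{i_{m-1}},e_{i_m}]\dots]].
\]
The bracket vanishes unless $i_1\dots i_m$ is reduced.
\end{proof}

\begin{proposition}\label{ode}
Let $2<p<\theta<4$, $\theta\neq3$, $\alpha=1/p$, $\beta\ge0$ and $\beta+\bar\theta\alpha>1$. Let $|V|_{\Lip^\theta}\le\nu$. Denote by $J_{t\leftarrow s}$ the Jacobian of the flow of \eqref{rde}, and by $\dot y$ the derivative at $\lambda=0$ of the solution driven by $x+\lambda z$. Then, for every $y_0$,
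\[
\sup_{s\le t}|J_{t\leftarrow s}|\le e^{C\cN_p(\x)},\qquad\sup_t|\dot y_t|\le e^{C\cN_p(\x)}(M_1+M_2+M_3).
\]
\end{proposition}

\begin{proof}
Let $\omega(s,t)=\|\x\|^p_{p\var;[s,t]}$ and consider an interval $[a,b]$ with $\omega(a,b)\le c\le1$. Put $B_t=J_{t\leftarrow a}^{-1}$. The pair $\hat y=(y,B)$ solves the equation driven by $x$ with the vector fields
\[
\hat V_i(y,B)=(V_i(y),-B\,DV_i(y)).
\]
After a smooth cutoff outside $\{|B|\le2\}$ (operator norm) these are bounded in $\Lip^{\theta-1}$, so \eqref{davie} applies. We fix $c$, depending only on the constant in \eqref{davie} and on $\nu$, so small that $|B_t-\mathrm{Id}|\le1/2$ on $[a,b]$. The cutoff is then inactive, and $|J_{t\leftarrow s}|=|B_t^{-1}B_s|\le3$ on $[a,b]$. As $[0,1]$ splits into at most $C\cN_p(\x)$ such intervals, the first bound follows.

Let $f_k(y,B)=BV_k(y)$. Then $\hat V_jf_k=B[V_j,V_k]$ and $\hat V_i\hat V_jf_k=B[V_i,[V_j,V_k]]$. On $\{|B|\le2\}$ these three functions are bounded in $\Lip^{\bar\theta}$, $\Lip^{\bar\theta-1}$ and $\Lip^{\bar\theta-2}$ respectively. Call their values along $\hat y$ respectively $U^k$, $U^{jk}$ and $U^{ijk}$. The last two vanish when $j=k$. Taylor's formula, \eqref{davie} for $\hat y$, and the identity $\x^{ij}+\x^{ji}=x^ix^j$ give, on $[a,b]$,
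\begin{align*}
R^k_{s,t}&:=U^k_{s,t}-U^{jk}_sx^j_{s,t}-U^{ijk}_s\x^{ij}_{s,t}=O(\omega(s,t)^{\bar\theta\alpha}),\\
R^{jk}_{s,t}&:=U^{jk}_{s,t}-U^{ijk}_sx^i_{s,t}=O(\omega(s,t)^{(\bar\theta-1)\alpha}),\qquad
U^{ijk}_{s,t}=O(\omega(s,t)^{(\bar\theta-2)\alpha}).
\end{align*}
Set $\Xi_{s,t}=U^k_sz^k_{s,t}+U^{jk}_s\z^{jk}_{s,t}+U^{ijk}_s\z^{ijk}_{s,t}$ and $M=M_1+M_2+M_3$. By \eqref{chen},
\[
-\Delta\Xi_{s,u,t}=R^k_{s,u}z^k_{u,t}+R^{jk}_{s,u}\z^{jk}_{u,t}+U^{ijk}_{s,u}\z^{ijk}_{u,t}.
\]
Only reduced words contribute. Hence $|\Xi_{s,t}|\le CM$ and $|\Delta\Xi_{s,u,t}|\le CM(\omega(s,t)+|t-s|)^{\beta+\bar\theta\alpha}$. The sewing bound, applied to $\int_s^tU^k\,dz^k-\Xi_{s,t}$, yields $|\int_a^tU^k\,dz^k|\le CM$ for $t\in[a,b]$. By variation of constants,
\[
\dot y_t=\int_0^tJ_{t\leftarrow u}V_k(y_u)\,dz^k_u=\sum_{[a,b]:\,a<t}J_{t\leftarrow a}\int_a^{b\wedge t}U^k\,dz^k,
\]
where the sum runs over the intervals chosen above. This gives the second bound.
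\end{proof}

\section{Greedy partitions without complementary Young regularity}\label{greedy}

As in \cite{CLL}, we combine Borell's inequality with a bound for Cameron--Martin translates. For $\rho\ge3/2$, Young's inequality does not control the cross integrals of a sample path and a Cameron--Martin path $f$. But the terms linear in $f$ are Malliavin derivatives, and \eqref{hyper} bounds them by the lift itself. This reverses the use of the Poincar\'e inequality in \cite{GK}. One term remains, and it can be sewn.

\begin{theorem}\label{tail}
Let $X$ be $K$-admissible with values in $\R^d$, and let $p\in(2\rho,4)$. There is a constant $C=C(d,\rho,p,K)$ such that
\[
P(\cN_p(\X)>n)\le C\exp(-n^{4/p}/C)\qquad\text{for all }n\geq1.
\]
In particular $E\exp(c\,\cN_p(\X))\le C(c,d,\rho,p,K)$ for every $c>0$.
\end{theorem}

\begin{proof}
The set $\{\cN_p\le n\}$ is closed in $p$-variation, as one sees by passing to a convergent subsequence of partitions. Also, $\cN_p$ is invariant under time changes. By Lemmas \ref{ops} and \ref{time} we may therefore assume that $X=X(g)$ is elementary, $g\in\R^m$, and that $\varpi_X(s,t)\le C|t-s|$.

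Put $\alpha=1/p$ and fix $\alpha'\in(\alpha,H)$. The integral $\X^n_{s,t}(g)$ is a polynomial of degree $n$ in $g$. By \eqref{FV} and \eqref{hyper}, $|\nabla\X^n_{s,t}|_{L^r}\le C(r)|t-s|^{n\alpha'}$. Differentiating Chen's identity gives
\[
\Delta\nabla\X^n_{s,u,t}=\sum_{l=1}^{n-1}\big(\nabla\X^l_{s,u}\otimes\X^{n-l}_{u,t}+\X^l_{s,u}\otimes\nabla\X^{n-l}_{u,t}\big).
\]
Lemma \ref{kolm} and induction on $n$ now bound all moments of $\|\nabla\X^n\|_{n\alpha}$, independently of $m$. Hence, for a suitable $C_0$, the set
\[
G=\{g:\|\X^n(g)\|_{n\alpha}+\|\nabla\X^n(g)\|_{n\alpha}\le C_0\text{ for }n=1,2,3\}
\]
has Gaussian measure at least $1/2$.

Let $g\in G$, $v\ge1$ and $b\in\R^m$ with $|b|\le v$. The path $f=X(b)$ satisfies $|f|_{\rho\var}\le Cv$. Writing $\X^n=\X^n(g)$ and $\nabla_b$ for the derivative in direction $b$, we expand by multilinearity:
\begin{gather*}
\X^1(g+b)=\X^1+\mathbf f^1,\qquad\X^2(g+b)=\X^2+\nabla_b\X^2+\mathbf f^2,\\
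\X^3(g+b)=\X^3+\nabla_b\X^3+Q+\mathbf f^3,
\end{gather*}
where $Q$ is the part of degree two in $b$. Consider the control
\[
\omega(s,t)=|f|^\rho_{\rho\var;[s,t]}+v^{p/2}|t-s|,\qquad\omega(0,1)\le Cv^{p/2},
\]
and an interval on which $\omega\le1$. There $|\X^n|\le C\omega^{n\alpha}$. For $n=2,3$ we have $|\nabla_b\X^n_{s,t}|\le C_0v|t-s|^{n\alpha}\le C_0\omega(s,t)^{n\alpha}$. Since $\rho<2$, Young's inequality gives $|\mathbf f^n|\le C\omega^{n/\rho}\le C\omega^{2n\alpha}$. The part of degree two in $b$ of Chen's identity reads
\[
\Delta Q_{s,u,t}=f_{s,u}\otimes\nabla_b\X^2_{u,t}+\nabla_b\X^2_{s,u}\otimes f_{u,t}+X_{s,u}\otimes\mathbf f^2_{u,t}+\mathbf f^2_{s,u}\otimes X_{u,t}.
\]
This is $O(\omega(s,t)^{4\alpha})$, and $4\alpha>1$. The sewing bound gives $|Q|\le C\omega^{4\alpha}$.

Thus $|\X^n_{s,t}(g+b)|\le C\omega(s,t)^{n\alpha}$ for $n\le3$ whenever $\omega(s,t)\le1$. It follows that $\|\X(g+b)\|^p_{p\var;I}\le C\omega(I)$ if $\omega(I)\le1$, and so $\cN_p(\X(g+b))\le Cv^{p/2}$. By Borell's inequality \cite{B}, the set of points at distance more than $v$ from $G$ has measure at most $e^{-v^2/2}$. Therefore $P(\cN_p(\X)>Cv^{p/2})\le e^{-v^2/2}$.
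\end{proof}

\section{The main estimates}\label{estimates}

We measure an error process by two parameters. One gives its size, and the other the spacing of its zeros.

\begin{definition}\label{type}
Let $W$ be admissible, let $Z$ be an $\R^d$-valued member of the tuple $W$, and let $0<\delta\le h$. We say that $Z$ is \emph{of type $(\delta,h)$ in $W$} if
\begin{enumerate}
\item $|Z_{s,t}|_{L^2}\le\delta^H$ for all $s<t$;
\item $Z$ vanishes at the interior points of a partition $D$ of $[0,1]$ with $\sigma_W(I)\le h$ for all $I\in D$.
\end{enumerate}
We set $\cE_\eta=\delta^\eta$ for $0<\eta<\kappa$, and
\[
\cE_\kappa=\delta^\kappa\Big(1+\log\frac h\delta\Big)^2+\mathbf 1_{\{\rho=1\}}\sqrt{\delta\log(2+1/\delta)}.
\]
\end{definition}

Condition (2) is void if $h\ge\sigma_W(0,1)$. For the usual approximations we will have $h=\delta$. In this section $\Z^w$ denotes the integrals of Section \ref{brackets} for $(x,z)=(X,Z)$.

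\subsection{Finite Gaussian sums}

If two finite families $f,g$ of reals have $\ell^\rho$-norm at most one, H\"older's inequality gives $\sum|f|^{\rho-1}|g|\le1$. By symmetry,
\begin{equation}\label{holder}
\sum|fg|\le\min\{|f|_\infty,|g|_\infty\}^{2-\rho}.
\end{equation}

\begin{lemma}\label{sums}
Let $(P_I,Q_I,S_I)_I$ be a finite centred Gaussian family with $(Q_I)$ independent of $(S_I)$. Assume that each of the families
\[
(E[Q_IQ_{I'}])_{I,I'},\quad(E[S_IS_{I'}])_{I,I'},\quad(E[P_IQ_I])_I,\quad(E[P_IS_I])_I
\]
has $\ell^\rho$-norm at most one. Let $\bar P,\bar Q,\bar S\le1$ be bounds for the $L^2$-norms of $P_I,Q_I,S_I$. Then
\begin{align}
\Big|\sum_IQ_IS_I\Big|_{L^2}&\le\min\{\bar Q,\bar S\}^{2-\rho},\label{two}\\
\Big|\sum_IP_IQ_IS_I\Big|_{L^2}&\le C\min\{\bar P\bar Q,\bar S\}^{2-\rho}+C\min\{\bar P\bar S,\bar Q\}^{2-\rho}.\label{three}
\end{align}
\end{lemma}

\begin{proof}
Let $\Gamma_P,\Gamma_Q,\Gamma_S$ be the covariance matrices. The square of the left side of \eqref{two} is $\sum_{I,I'}\Gamma_Q\Gamma_S$, with entrywise products, so \eqref{two} follows from \eqref{holder}.

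For \eqref{three} use the Wick decomposition
\[
P_IQ_IS_I={:}P_IQ_IS_I{:}+E[P_IQ_I]S_I+E[P_IS_I]Q_I.
\]
Symmetrization does not increase the norm of a tensor. Hence the sum of the Wick products has second moment at most
\[
6\sum_{I,I'}\Gamma_P\Gamma_Q\Gamma_S\le6\bar P^2\min\{\bar Q,\bar S\}^{2(2-\rho)}\le6\min\{\bar P\bar Q,\bar S\}^{2(2-\rho)}.
\]
With $c_I=E[P_IQ_I]$, the sum $\sum c_IS_I$ has second moment $\sum c_Ic_{I'}\Gamma_S(I,I')$. The family $(c_Ic_{I'})$ has $\ell^\rho$-norm at most one and is bounded by $(\bar P\bar Q)^2$. So \eqref{holder} bounds this moment by $\min\{\bar P\bar Q,\bar S\}^{2(2-\rho)}$. The last term is symmetric.
\end{proof}

\subsection{Lower levels}

\begin{proposition}\label{low}
Let $W=(X,Z)$ be elementary and admissible with $\varpi_W(s,t)\le K|t-s|$, and let $Z$ be of type $(\delta,h)$ in $W$. For $\eta\in(0,\kappa]$ and every reduced word $w$ of length $n\le3$,
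\[
|\Z^w_{s,t}|_{L^2}\le C\cE_\eta|t-s|^{nH-\eta}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: reductions.} We will show that if $\varpi_W(0,1)\le1$ and $\delta\le h\le1$, then
\begin{equation}\label{normal}
|\Z^w_{0,1}|_{L^2}\le C\delta^\kappa(1+\log(h/\delta))^2 .
\end{equation}
To deduce the proposition, put $\ell=K|t-s|$ and apply \eqref{normal} to $\ell^{-H}W$ on $[s,t]$. The parameters become $\delta'=1\wedge(\delta/\ell)$ and $h'=1\wedge(h/\ell)$. Since $h'/\delta'\le\min\{h/\delta,1/\delta'\}$, the right side of \eqref{normal} is then at most $C\cE_\eta\ell^{-\eta}$.

Cut $[0,1]$ at the first and last interior points of $D$, if there are any. By Lemma \ref{time} and \eqref{FV}, the integrals $\X^n_{s,t}$ are bounded in $L^4$. In view of \eqref{chen} and \eqref{hyper}, it suffices to prove \eqref{normal} on each of the at most three pieces. So let $J_0$ be an interval of one of two kinds: either $\sigma_W(J_0)\le h$, or $J_0$ is a union of cells of $D$ and $Z$ vanishes at all their endpoints.

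\emph{Step 2: nested partitions.} Use the control $\sigma(s,t)=\frac12(\sigma_W(s,t)+h|t-s|)$. It is at most $1$, and at most $h$ on the cells of $D$. Start from $\Pi_0=\{J_0\}$. We obtain $\Pi_{m+1}$ by cutting each $I\in\Pi_m$ into a left part $I^-$ and a right part $I^+$, possibly degenerate. Let $m_0=0$ if $J_0$ is of the first kind, and $m_0=2\lceil\log_2(1/h)\rceil$ otherwise.

The first $m_0$ steps are taken in pairs and use only points of $D$. An interval with $\sigma\le h$ is cut trivially. For any other interval $[u,v]$, choose $c$ with $\sigma(u,c)=\sigma(c,v)$ and a cell of $D$ in $[u,v]$ that contains $c$. Cut first at its left endpoint and then at its right endpoint. Each resulting piece is a cell of $D$ or has at most half the $\sigma$-size of $[u,v]$. After $j$ pairs of steps, all intervals thus have $\sigma\le\max\{h,2^{-j}\}$. From step $m_0$ on, cut each $I$ so that $\sigma(I^-)=\sigma(I^+)$. Then $\sigma\le h2^{-(m-m_0)}$ on $\Pi_m$ for $m\ge m_0$, and the mesh tends to zero.

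Let $a_m$ and $e_m$ be the maxima of $|W_I|_{L^2}$ and $|Z_I|_{L^2}$ over $I\in\Pi_{m+1}$. By construction,
\begin{equation}\label{ae}
\begin{gathered}
a_m\le\min\{1,C2^{-mH/2}\},\qquad e_m\le\min\{\delta^H,a_m\},\\
e_m=0\ \text{ for }m<m_0,\qquad a_m\le C(h2^{-(m-m_0)})^H\ \text{ for }m\ge m_0.
\end{gathered}
\end{equation}
There are at most $2(j+1)$ pairs $l\geq0$, $m\ge m_0$ with $j\le m-m_0+l/2<j+1$. Since $(2-\rho)H=\kappa$, it follows that
\begin{equation}\label{Sigma}
\begin{aligned}
\Sigma&:=\sum_me_m^{2-\rho}+\sum_{l<m}\min\{a_la_m,e_m\}^{2-\rho}\\
&\le C\sum_{j\ge0}(j+1)\min\{\delta,h2^{-j}\}^\kappa\le C\delta^\kappa(1+\log(h/\delta))^2 .
\end{aligned}
\end{equation}

\emph{Step 3: $n=1,2$.} For $n=1$ we have the bound $\delta^H\le\delta^\kappa$. For $J\in\Pi_l$, iteration of \eqref{chen} gives the pathwise expansion
\begin{equation}\label{exp2}
\Z^{jk}_J=\sum_{m\ge l}\ \sum_{I\in\Pi_m,\,I\subset J}X^j_{I^-}Z^k_{I^+}.
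\end{equation}
The remainder tends to zero because the paths are continuous and of finite variation. The integrals $\X^{jk}_J$ have the same expansion with $X^k$ in place of $Z^k$. For $j\ne k$, \eqref{two} gives $|\Z^{jk}_{J_0}|_{L^2}\le\sum_me_m^{2-\rho}\le\Sigma$.

\emph{Step 4: $n=3$.} Let $j\ne k$. In the same way,
\begin{equation}\label{exp3}
\Z^{ijk}_{J_0}=\sum_{l\ge0}\sum_{J\in\Pi_l}\big(X^i_{J^-}\Z^{jk}_{J^+}+\X^{ij}_{J^-}Z^k_{J^+}\big).
\end{equation}
We apply \eqref{three} three times. Each time, the covariances in the hypothesis of Lemma \ref{sums} are entries of increments of $R_W$ over distinct cells of one grid, either $\Pi_{l+1}\times\Pi_{m+1}$ or $\Pi_{m+1}\times\Pi_{m+1}$ (with $m=l$ in case (c)). Their $\ell^\rho$-norms are therefore at most one.

(a) In the first term of \eqref{exp3} insert \eqref{exp2} and fix $l<m$. We obtain a sum over those $I\in\Pi_m$ that descend from $J^+$ for some $J\in\Pi_l$, with
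\[
P_I=X^i_{J^-},\qquad Q_I=X^j_{I^-},\qquad S_I=Z^k_{I^+}.
\]
As $a_le_m\le\min\{a_la_m,e_m\}$, its $L^2$-norm is at most $C\min\{a_la_m,e_m\}^{2-\rho}$.

(b) If $i\ne j$, expand $\X^{ij}_{J^-}$ in the second term. For $l<m$ we obtain a sum over the descendants $I\in\Pi_m$ of the intervals $J^-$, with
\[
P_I=Z^k_{J^+},\qquad Q_I=X^i_{I^-},\qquad S_I=X^j_{I^+}.
\]
Its norm is at most $C(e_la_m)^{2-\rho}$. By \eqref{ae}, the sum over $m$ is at most $Ce_l^{2-\rho}$.

(c) If $i=j$, then $\X^{ij}_{J^-}=\frac12(X^j_{J^-})^2$. Take $P_J=Q_J=X^j_{J^-}$ and $S_J=Z^k_{J^+}$. The sum over $J\in\Pi_l$ has norm at most $Ce_l^{2-\rho}$.

Altogether $|\Z^{ijk}_{J_0}|_{L^2}\le C\Sigma$, and \eqref{Sigma} gives \eqref{normal}.
\end{proof}

\subsection{Higher levels and H\"older norms}

\begin{proposition}\label{high}
Let $(X,Z)$ and $\eta$ be as in Proposition \ref{low}. Let $0<\alpha<H$ and $0<\beta<H-\eta$, except that we take $\beta=0$ if $\eta=H$ (that is, if $\rho=1$ and $\eta=\kappa$). If $\beta+3\alpha>1$, then for all $n,r\ge1$
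\[
|M_n(X,Z)|_{L^r}\le Cr^{n/2}\cE_\eta .
\]
\end{proposition}

\begin{proof}
It suffices to consider large $r$. Let $n=1$. If $\beta>0$, use Proposition \ref{low}, \eqref{hyper} and Lemma \ref{kolm}. If $\beta=0$, then $|Z_{s,t}|_{L^2}^2\le\min\{\delta,K|t-s|\}$. Dudley's entropy bound and Gaussian concentration give
\[
|M_1|_{L^r}\le C\int_0^{\sqrt\delta}\sqrt{\log(2+K/u^2)}\,du+C\sqrt{r\delta}\le C\sqrt r\,\cE_\kappa.
\]

Let $n\ge2$ and let $w$ be reduced of length $n$. By \eqref{chen},
\[
|\Delta\Z^w_{s,u,t}|\le M|t-s|^{\beta+(n-1)\alpha},\qquad M=\sum_{m=1}^{n-1}A_mM_{n-m}.
\]
The induction hypothesis, \eqref{FV} and the Cauchy--Schwarz inequality give $|M|_{L^r}\le Cr^{n/2}\cE_\eta$. For $n=2,3$ we conclude by Proposition \ref{low}, \eqref{hyper} and Lemma \ref{kolm}, because $\beta+(n-1)\alpha<nH-\eta$. For $n\ge4$ the exponent exceeds one, and the sewing bound gives $M_n\le CM$.
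\end{proof}

The condition $\beta+3\alpha>1$ holds whenever $(\alpha,\beta)$ is close to $(H,H-\eta)$, since $4H-\eta\ge2H+\frac12>1$. Note that Kolmogorov's criterion costs a little in $\alpha$ and $\beta$, but nothing in the rate $\cE_\eta$.

\section{Main result}\label{result}

Fix $\theta>2\rho$ and $\nu>0$. For two drivers with solutions $y$ and $\tilde y$ of \eqref{rde}, put
\[
\cW(\x,\tilde\x)=\sup_{|V|_{\Lip^\theta}\le\nu}\ \sup_{y_0\in\R^e}\ \sup_{t\in[0,1]}|y_t-\tilde y_t|.
\]
As a supremum of continuous functions, $\cW$ is lower semicontinuous on pairs of geometric $p$-rough paths, $p<\theta$. In particular it is measurable. Decreasing $\theta$ if necessary, we assume in the proofs that $\theta<4$ and $\theta\ne3$. We have $\theta>2\rho\ge1+\rho$ and $3>1+\rho$. Hence $\bar\theta>1+\rho$, which is equivalent to
\begin{equation}\label{room}
(H-\kappa)+\bar\theta H>1 .
\end{equation}
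This inequality is the reason why no further smoothness is needed.

\begin{theorem}\label{main}
Let $W=(X,Z',Z'')$ be $K$-admissible, and let $Z'$ and $Z''$ be of type $(\delta,h)$ in $W$, possibly with different partitions. Let $\tilde X=X+Z'+Z''$.
\begin{enumerate}
\item For $q>2\rho$, $0<\eta\le\min\{\kappa,H-1/q\}$, $N\in\mathbb N$ and $r\ge1$,
\[
\big|\rho_{q\var}(S_N(\X),S_N(\tilde\X))\big|_{L^r}\le Cr^{N/2}\cE_\eta .
\]
\item For $r\ge1$ we have $|\cW(\X,\tilde\X)|_{L^r}\le C(r)\,\cE_\kappa$.
\item There is $p=p(\rho,\theta)\in(2\rho,4)$ such that for $R>0$ and $u\ge1$
\[
P\big(\cW(\X,\tilde\X)>C(R)u^{3/2}\cE_\kappa,\ \|\X\|_{p\var}<R\big)\le e^{-u}+C\delta^2 .
\]
\end{enumerate}
The constants do not depend on $\delta$ or $h$, and depend on $W$ only through $d$, $\rho$ and $K$.
\end{theorem}

\begin{proof}
Replace $W$ by $W^D$, where $D$ refines both partitions from Definition \ref{type}. By Lemma \ref{ops} and convexity, the hypotheses persist with $CK$ in place of $K$. The distances in (1) and (2) are lower semicontinuous functions of the pair of rough paths, and the event in (3) is given by an open set of such pairs. So all three bounds pass to the limit $|D|\to0$. They are also invariant under time changes. By Lemma \ref{time} we may thus assume that $W$ is elementary and $\varpi_W(s,t)\le C|t-s|$.

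Put $Z=Z'+Z''$ and $X^\lambda=X+\lambda Z$ for $\lambda\in[0,1]$. The pairs $(X^\lambda,Z')$ and $(X^\lambda,Z'')$ satisfy the hypotheses of Proposition \ref{low} uniformly in $\lambda$, with $Ch$ in place of $h$. Let $A_n(\lambda)$ and $M_n(\lambda)$ be the quantities of Section \ref{brackets} for $(X^\lambda,Z)$. By linearity in $Z$, Proposition \ref{high} and \eqref{FV},
\begin{equation}\label{unif}
\sup_\lambda|M_n(\lambda)|_{L^r}\le Cr^{n/2}\cE_\eta,\qquad\sup_\lambda|A_n(\lambda)|_{L^r}\le Cr^{n/2}
\end{equation}
for all $\eta,\alpha,\beta$ allowed in Proposition \ref{high}.

(1) We bound the larger quantity $G=\sup_\lambda\rho_{q\var}(S_N(X^\lambda),S_N(X))$. Up to its endpoints, every interval is a non-overlapping union of dyadic intervals, at most two of each length. Minkowski's inequality therefore gives $|Z|_{q\var}\le2\sum_l(\sum_{I\in\mathcal D_l}|Z_I|^q)^{1/q}$. For $r\ge q$ this yields the first level:
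\[
\big|\,|Z|_{q\var}\big|_{L^r}\le C\sqrt r\sum_{l\ge0}2^{l/q}\min\{\delta,2^{-l}\}^H\le C\sqrt r\,(1\wedge\delta)^{H-1/q}\le C\sqrt r\,\cE_\eta .
\]
For the other levels note that $H-\eta\ge1/q$ and $H>1/q$. We can thus choose $\alpha,\beta$ in Proposition \ref{high} with $\alpha\ge1/q$ and $\alpha+\beta\ge2/q$. Then $\beta+(n-1)\alpha\ge n/q$ for all $n\ge2$. By Proposition \ref{sig}, level $n$ contributes to $G$ at most
\[
C\int_0^1\sum_{m=1}^nM_m(\lambda)A_{n-m}(\lambda)\,d\lambda .
\]
Hence $|G|_{L^r}\le Cr^{N/2}\cE_\eta$ by \eqref{unif}.

(2) Take $\eta=\kappa$. By \eqref{room} we can choose $\alpha=1/p$ and $\beta$ in Proposition \ref{high} with $2\rho<p<\theta$ and $\beta+\bar\theta\alpha>1$. Let $M=M_1+M_2+M_3$. Proposition \ref{ode} gives
\begin{equation}\label{path}
\cW(\X,\tilde\X)\le\int_0^1\exp\big(C\cN_p(S_{[p]}(X^\lambda))\big)M(\lambda)\,d\lambda .
\end{equation}
Now use the inequalities of Minkowski and Cauchy--Schwarz, Theorem \ref{tail} for $X^\lambda$, and \eqref{unif}.

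(3) Keep $p$ and $M$ from (2). Apply the bound on $G$ with $q=p$, $N=[p]$, a small $\eta<\kappa$ and $r=2/\eta$. It gives $P(G>1)\le C\delta^2$. On $\{G\le1,\ \|\X\|_{p\var}<R\}$ the exponential in \eqref{path} is at most $C(R)$ for all $\lambda$. Markov's inequality in $L^u$ and \eqref{unif} give $P(\int_0^1M\,d\lambda>Cu^{3/2}\cE_\kappa)\le e^{-u}$.
\end{proof}

Without any information on zeros we obtain the two endpoints of \eqref{FR}.

\begin{corollary}\label{general}
Let $(X,\tilde X)$ be $K$-admissible and $\sup_t|X_t-\tilde X_t|_{L^2}\le\epsilon\le1/2$. Then
\[
\big|\rho_{q\var}(S_N(\X),S_N(\tilde\X))\big|_{L^r}\le Cr^{N/2}\cdot
\begin{cases}\epsilon^{1-2\rho/q}&\text{if }2\rho<q<\frac{2\rho}{\rho-1},\\ \epsilon^{2-\rho}\log^2(1/\epsilon)&\text{if }\frac{2\rho}{\rho-1}\le q<\infty,\end{cases}
\]
and $|\cW(\X,\tilde\X)|_{L^r}\le C(r)\,\epsilon^{2-\rho}\log^2(1/\epsilon)$.
\end{corollary}

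\begin{proof}
Take $Z'=\tilde X-X$, $Z''=0$, the trivial partition, $\delta=(2\epsilon)^{2\rho}$ and $h=\max\{1,\sigma_W(0,1)\}$. We have $H-1/q<\kappa$ exactly when $q<2\rho/(\rho-1)$.
\end{proof}

\subsection{Mollifier approximations}

Extend paths constantly outside $[0,1]$. For a smooth probability density $\phi$ supported in $[-1,1]$, set $x^\varepsilon_t=\int\phi(v)x_{t-\varepsilon v}\,dv$.

\begin{corollary}
Let $X$ be as in Theorem \ref{intro} and $\varepsilon\in(0,1]$. The conclusions of Theorem \ref{main} hold for $\tilde X=X^\varepsilon$ with $\delta=h=C\varepsilon$.
\end{corollary}

\begin{proof}
We create zeros by a partition of unity. Let $\chi(t)=\operatorname{dist}(t/\varepsilon,2\mathbb Z)$, $Z=X^\varepsilon-X$, $Z'=\chi Z$ and $Z''=(1-\chi)Z$. We treat $Z'$; the argument for $Z''$ is the same. The zeros of $\chi$ define a partition $D$ of mesh at most $2\varepsilon$.

Let $x$ be a path in a normed space and $z=x^\varepsilon-x$. For $I\in D$ with $\varepsilon$-neighbourhood $I^*$,
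\[
|\chi z|_{\rho\var;I}\le|z|_{\rho\var;I}+2\sup_I|z|\le4|x|_{\rho\var;I^*}.
\]
The path $\chi z$ vanishes at the interior points of $D$, and the intervals $I^*$ have bounded overlap. Hence
\[
|\chi z|^\rho_{\rho\var}\le2^{\rho-1}\sum_{I\in D}|\chi z|^\rho_{\rho\var;I}\le C|x|^\rho_{\rho\var}.
\]
By Lemma \ref{ops}, $W=(X,Z',Z'')$ is $CK$-admissible. Next, $|Z_t|_{L^2}\le K\varepsilon^H$, $|Z_{s,t}|_{L^2}\le2K|t-s|^H$ and $|\chi_{s,t}|\le(|t-s|/\varepsilon)^H$. These give $|Z'_{s,t}|_{L^2}\le3K\min\{\varepsilon,|t-s|\}^H$. In particular $\sigma_W(s,t)\le C|t-s|$, so $Z'$ is of type $(C\varepsilon,C\varepsilon)$.
\end{proof}

\subsection{Piecewise linear approximations}

Put $|D|_X=\max_{I\in D}\sigma_X(I)$. This is at most the mesh $\max_{I\in D}\varpi_X(I)$ used in \cite{FR14}. Under \eqref{hyp} it is at most $K^{2\rho}|D|$.

\begin{corollary}\label{pl}
Let $X$ be $K$-admissible and let $D$ be a partition with $|D|_X\le\varepsilon$. The conclusions of Theorem \ref{main} hold for $\tilde X=X^D$ with $\delta=h=C\varepsilon$. In particular, Theorem \ref{intro} holds. Under \eqref{hyp} with $\rho>1$,
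\[
\cW(\X,X^{(k)})=O\big(k^{-\kappa}(\log k)^{3/2}\big)\quad\text{almost surely}.
\]
\end{corollary}

\begin{proof}
Take $Z'=X^D-X$ and $Z''=0$. By Lemma \ref{ops}, $W$ is $CK$-admissible and $\sigma_W(I)\le C\varepsilon$ for $I\in D$. Since $Z'$ vanishes at all points of $D$, also $|Z'_t|_{L^2}\le C\varepsilon^H$. This proves the first claim. For the last one, apply Theorem \ref{main}(3) with $u=2\log k$ and the Borel--Cantelli lemma, and let $R\to\infty$ along the integers.
\end{proof}

\subsection{The simplified step-$3$ Euler scheme}

\begin{corollary}\label{eul}
Let $X$ be $K$-admissible and let $\bar Y^D$ be given by \eqref{euler}. There is $\kappa'=\kappa'(\rho,\theta)>\kappa$ such that for all $r\ge1$
\[
\Big|\sup_{|V|_{\Lip^\theta}\le\nu}\sup_{y_0}\max_j|\bar Y^D_{t_j}-Y^D_{t_j}|\Big|_{L^r}\le C(r)|D|_X^{\kappa'}.
\]
Hence the scheme has the $L^r$ rates and the almost sure rate of the Wong--Zakai approximation.
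\end{corollary}

\begin{proof}
On a cell $I$, the path $Y^D$ follows the flow of $V_iX^i_I$ for unit time, and \eqref{euler} is the third order Taylor polynomial of that flow. The functions $V_iV_jV_k\mathrm{Id}$ are $(\bar\theta-2)$-H\"older, so the one-step error is at most $C|X_I|^{1+\bar\theta}$ from any starting point. We telescope and use the first bound of Proposition \ref{ode}, with $p$ as in Theorem \ref{main}:
\[
\max_j|\bar Y^D_{t_j}-Y^D_{t_j}|\le C\exp\big(C\cN_p(S_{[p]}(X^D))\big)\sum_{I\in D}|X_I|^{1+\bar\theta}.
\]
Theorem \ref{tail} bounds all moments of the exponential. The $L^{2r}$-norm of the sum is at most $C(r)\sum_I\sigma_X(I)^{(1+\bar\theta)H}\le C(r)|D|_X^{\kappa'}$, where $\kappa'=(1+\bar\theta)H-1$. By \eqref{room}, $\kappa'>\kappa$. Under \eqref{hyp}, the Borel--Cantelli lemma with large $r$ shows that the difference is almost surely $o(k^{-\kappa})$ along uniform partitions.
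\end{proof}

\subsection{Optimality}\label{opt}

For the L\'evy area the order $k^{-(2H-1/2)}$ is known from \cite{NTU}. The following argument also covers bounded vector fields and all methods that use the same data.

\begin{proposition}
Let $X$ be a two-dimensional fBM with $H\in(1/4,1/2]$. Let $A$ be either $\X^{12}_{0,1}$ or $\int_0^1\sin(X^1)\,dX^2$. The latter is the second coordinate of $Y_1$ for $V_1=(1,0)$, $V_2=(0,\sin y^1)$ and $y_0=0$. There is $c>0$ such that for every $k$ and every square integrable function $\hat A$ of $(X_{j/k})_{j\le k}$,
\[
|A-\hat A|_{L^2}\ge ck^{-\kappa}.
\]
Moreover $\big|\,|X^{(k)}-X|_{q\var}\big|_{L^2}\ge c(q)k^{-(H-1/q)}$ for $q>2\rho$.
\end{proposition}

\begin{proof}
Realize $X$ as a two-sided fBM. By the harmonizable representation, every $f\in C_c^\infty(0,\infty)$ is a Cameron--Martin path, and
\begin{equation}\label{CM}
|f|^2_{\mathcal H}=c_H\int|\xi|^{1+2H}|\hat f(\xi)|^2\,d\xi\le C|f|_{L^2(\R)}^{1-2H}|f'|_{L^2(\R)}^{1+2H}.
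\end{equation}
Fix $0\ne\psi\in C_c^\infty(0,1)$. For $0\le j<k$ let $f_j(t)=k^{-H}\psi'(kt-j)$ and $g_j(t)=k^{-H}\psi(kt-j)$. Let $\xi_j$ and $\zeta_j$ be the elements of the first chaos of $X^1$ and $X^2$ with $E[\xi_jX^1_t]=f_j(t)$ and $E[\zeta_jX^2_t]=g_j(t)$. They are jointly independent of the grid values of $X$. By \eqref{CM} and disjointness of the supports, the covariance matrices of $(\xi_j)$ and $(\zeta_j)$ have operator norm at most $C$. So $T=\sum_j\xi_j\zeta_j$ satisfies $ET^2\le Ck$ and $E[\hat AT]=0$.

Let $A=\int\sin(X^1)\,dX^2$. Gaussian integration by parts for piecewise linear approximations, followed by their $L^2$-convergence, gives
\[
E[AT]=\sum_j\int_0^1E[\cos X^1_t]\,f_j(t)g_j'(t)\,dt\ge e^{-1/2}k^{1-2H}\int(\psi')^2 .
\]
For $A=\X^{12}_{0,1}$ the cosine is replaced by $1$. The first claim follows from the Cauchy--Schwarz inequality.

Using the grid points and their midpoints as a partition, we get
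\[
E|X^{(k)}-X|^q_{q\var}\ge\sum_{j<k}E\big|(X^{(k)}-X)_{(j+1/2)/k}\big|^q=ck^{1-qH}.
\]
The second claim follows because all moments of a Gaussian seminorm are equivalent.
\end{proof}

The factor $\sqrt{\log k}$ for $\rho=1$ is needed already for $dY=dX$ and Brownian $X$. Indeed, the errors at the midpoints are then $k$ independent Gaussian variables of variance $1/(4k)$.

Finally we show that \eqref{FR} fails at $1/\gamma+1/\rho=1$, so that the logarithm in Corollary \ref{general} cannot be dropped.

\begin{proposition}\label{logs}
Let $\rho\in(1,2)$. There are $K,c>0$, numbers $\epsilon_L\to0$ and, for each large $L$, a $K$-admissible process $X$ in $\R^2$ such that $X^{(k)}=0$ for $k=2^L$ and
\[
\sup_t|X_t|_{L^2}\le\epsilon_L,\qquad|\X^{12}_{0,1}|_{L^2}\ge c\,\epsilon_L^{2-\rho}\big(\log(1/\epsilon_L)\big)^{(\rho-1)/2}.
\]
\end{proposition}

\begin{proof}
Put $a=2^{-L/\rho}$ and, for $1\le j\le L$, $n_j=2^{L+j}$ and $\ell_j=4^{-j}$. Then $n_j\ell_j$ is a positive integer and $a^{2\rho}n_j^2\ell_j=1$. Let $\varphi_1(t)=\sin2\pi t$ and $\varphi_2(t)=1-\cos2\pi t$. With independent standard Gaussians $\xi^i_{j,B}$, define
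\[
X^i_t=a\sum_{j=1}^L\sum_{B\in\mathcal D_{2j}}\xi^i_{j,B}\,\mathbf 1_B(t)\varphi_i(n_jt),\qquad i=1,2.
\]
The paths are Lipschitz and vanish on $2^{-L}\mathbb Z$, and $|X_t|_{L^2}\le\epsilon_L:=2a\sqrt L$. The products $\xi^1_{j,B}\xi^2_{j',B'}$ are orthonormal, and the coefficient of $\xi^1_{j,B}\xi^2_{j,B}$ in $\X^{12}_{0,1}$ is $\pi a^2n_j\ell_j$. Therefore
\[
|\X^{12}_{0,1}|^2_{L^2}\ge\pi^2a^4\sum_jn_j^2\ell_j=\pi^2La^{4-2\rho}=cL^{\rho-1}\epsilon_L^{4-2\rho}.
\]
This is the lower bound, as $\log(1/\epsilon_L)$ is of order $L$.

It remains to bound the $\rho$-variation uniformly in $L$. The increment of $\mathbf 1_B\varphi_i(n_j\cdot)$ over $I$ is $O(1\wedge n_j|I|)$, and it vanishes unless the interior of $B$ contains an endpoint of $I$. Write $I\sim_jI'$ if the interior of some $B\in\mathcal D_{2j}$ contains endpoints of both intervals. Then
\[
|E[X^i_IX^i_{I'}]|\le Ca^2\sum_j(1\wedge n_j|I|)(1\wedge n_j|I'|)\mathbf 1_{I\sim_jI'}.
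\]
Write $1\wedge x=x^{1/\rho}\Psi(x)$ with $\Psi(x)=\min\{x^{1-1/\rho},x^{-1/\rho}\}$. Since $\rho>1$, we have $\sum_j\Psi(n_j|I|)\le C$. H\"older's inequality with these weights gives
\[
|E[X^i_IX^i_{I'}]|^\rho\le C\sum_j\Psi(n_j|I|)\,a^{2\rho}n_j|I|\,(1\wedge n_j|I'|)\mathbf 1_{I\sim_jI'}.
\]
For fixed $I$ and $j$, at most two blocks $B$ are involved. When $I'$ runs over a partition, we thus have $\sum_{I'\sim_jI}(1\wedge n_j|I'|)\le2(n_j\ell_j+2)\le6n_j\ell_j$. Using $a^{2\rho}n_j^2\ell_j=1$, the sum over any grid is at most $C\sum_I|I|\sum_j\Psi(n_j|I|)\le C$.
\end{proof}

\end{document}
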